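\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{exm}{Example}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\rr}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\mc}{\mathcal}
\newcommand{\al}{\alpha}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\TT}{\mathbf T}
\newcommand{\step}[1]{\medskip\noindent\textbf{$\bullet$ STEP \##1}.}

\begin{document}
\title[Blow-up in the multi-species PKS system is undecidable]{Blow-up in the multi-species Patlak-Keller-Segel system is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

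\begin{abstract}
We study the planar Patlak-Keller-Segel system for finitely many species whose chemical interactions are not symmetric. In the symmetric case, the known criteria for global existence and for blow-up are quadratic inequalities in the masses. We prove that in general no algorithm decides whether a solution blows up. There are a fixed rational interaction matrix and fixed initial shapes such that, when two of the species are given the small mass $2^{-k}$, the solution blows up if and only if a universal machine halts on input $k$. We also show that the set of masses for which all solutions blow up can separate any two disjoint compact sets. Finally, we describe the large-time behavior that is possible for the essentially dissipative matrices of He and Tadmor. For a suitable such matrix, every solution follows a prescribed dissipative $O(2)$-equivariant vector field in self-similar variables, up to an arbitrarily small $C^1$ change of the field.
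\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We consider the parabolic-elliptic Patlak-Keller-Segel (PKS) system for a finite family $\mc I$ of species in the plane,
\begin{equation}\label{PKS}
\partial_t n_\al+\na\cdot(n_\al\na c_\al)=\Delta n_\al,\qquad
c_\al=\sum_{\beta\in\mc I}b_{\al\beta}\,K*n_\beta,\qquad \al\in\mc I,
\end{equation}
where $K(x)=-\frac1{2\pi}\log|x|$. The unknowns are the cell densities $n_\al\ge0$. Their masses $M_\al=|n_\al|_1$ are conserved. The constant matrix $\mathbf B=\{b_{\al\beta}\}$ encodes the chemistry: species $\al$ is attracted by species $\beta$ if $b_{\al\beta}>0$, and repelled by it if $b_{\al\beta}<0$. There is no biological reason for $\mathbf B$ to be symmetric, since one species may pursue another which flees from it.

For a single species with $b=1$ and finite second moment, the mass decides the outcome. Solutions are global if $M\le8\pi$ and blow up if $M>8\pi$ \cite{JL,BDP,BCM}. Below $8\pi$ they converge to a self-similar profile \cite{BDP,CD,EM}.

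The system with several species goes back to Wolansky \cite{W}. If $\mathbf B$ is symmetric, then a free energy decreases and the total second moment is an affine function of time. Together with the logarithmic Hardy-Littlewood-Sobolev inequality for systems \cite{SW}, these facts give criteria for global existence and for blow-up that are quadratic inequalities in the masses. See \cite{CEV,EVC} for two species and \cite{HT,KW1,KW2} for any number. For example, He and Tadmor \cite{HT} show that blow-up is forced when $\sum b_{\al\beta}M_\al M_\beta>8\pi\sum M_\al$. They also conjecture a sharper condition for nonnegative symmetric matrices \cite[Remark 7.2]{HT}.

Both tools are lost without symmetry. The paper \cite{HT} treats matrices that can be symmetrized, and also the following class, which we define in an equivalent way.

\begin{defn}
The matrix $\mathbf B$ is essentially dissipative if $\mc I$ can be ordered so that $b_{\al\beta}>0$ only when $\beta$ strictly precedes $\al$.
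\end{defn}

For such matrices, \cite[Theorem 1.6]{HT} gives global existence and the decay
\begin{equation}\label{decay}
\sum_\al|n_\al(t)|_2^2\le\frac C{1+t}.
\end{equation}
The general matrix is left open there. Bifurcations to time-dependent patterns have recently been studied in related non-reciprocal models \cite{GN,APK}. For \eqref{PKS}, two basic questions remain. Which masses lead to blow-up? What does a decaying solution look like at large times? We show that the first question contains the halting problem, and that the second contains all of finite-dimensional dissipative dynamics.

Initial data are always nonnegative and belong to
\[
X=\{w:\ (1+|x|)w\in L^1(\rr^2),\ w\in L^4(\rr^2)\}.
\]
They generate a unique solution on a maximal interval $[0,T_\star)$. The solution \emph{blows up} if $T_\star<\infty$, in which case its $L^4$ norm is unbounded. Its \emph{profile} $\brho=(\rho_\al)$ is the family of probability densities defined by
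\[
n_\al(x,t)=M_\al e^{-2\tau}\rho_\al(e^{-\tau}x,\tau),\qquad e^\tau=\sqrt{1+2t}.
\]
If the profile is global and bounded in $L^4$, then \eqref{decay} holds.

\begin{thm}[Undecidability of blow-up]\label{T1}
Let $\mc A\subset\mathbb N$ be recursively enumerable. There exist a finite set $\mc I$ with two distinguished elements, a rational matrix $\mathbf B$, probability densities $\rho_{\al0}$ and an integer $k_0$ with the following properties. Each $\rho_{\al0}$ is a finite mixture of Gaussians with rational weights, centers and variances. For $k\ge k_0$, let $M_\al=2^{-k}$ for the two distinguished species and $M_\al=1$ for the others. Then the solution of \eqref{PKS} with data $M_\al\rho_{\al0}$ blows up if $k\in\mc A$. It is global and satisfies \eqref{decay} if $k\notin\mc A$.
\end{thm}

Take for $\mc A$ the halting set of a universal machine. Then, for one fixed system and fixed initial shapes, no algorithm decides from the masses whether the solution blows up. In particular, no finite family of polynomial inequalities does. The next theorem concerns blow-up that is forced by the masses alone.

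\begin{thm}[Forced blow-up: arbitrary sets of masses]\label{T2}
Let $\Omega_0,\Omega_1\subset(0,\infty)^d$ be disjoint compact sets. There is a matrix $\mathbf B$, indexed by a finite set $\mc I\supset\{1,\dots,d\}$, with the following property. Give the species $1,\dots,d$ the masses $m=(m_1,\dots,m_d)$, and all other species mass one.
\begin{itemize}
\item[(i)] If $m\in\Omega_1$, every solution with finite second moments blows up.
\item[(ii)] If $m\in\Omega_0$, a nonempty open set of data with these masses gives global solutions satisfying \eqref{decay}.
\end{itemize}
\end{thm}

We turn to large times. The group $O(2)$ acts on solutions. It also acts diagonally on $Z=(\rr^2)^d$, and the words \emph{invariant} and \emph{equivariant} refer to these actions. Let $\DD$ be the closed unit ball of $Z$.

\begin{thm}[Long time behavior: essentially dissipative matrices]\label{T3}
Let $F$ be an equivariant $C^1$ vector field on $\DD$ with $F(z)\cdot z<0$ on $\partial\DD$, and let $\ve\in(0,1)$. There exist a rational, essentially dissipative matrix $\mathbf B$ with zero diagonal, constants $\omega,\kappa>0$, an equivariant inward-pointing $C^{1,1}$ field $\tilde F$ with $|\tilde F-F|_{C^1(\DD)}\le\ve$, and an equivariant $C^1$ embedding $\mc E:\DD\to X^{\mc I}$, such that the following holds for unit masses.
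\begin{itemize}
\item[(i)] For every orbit of $\dot z=\omega\tilde F(z)$ in $\DD$, the curve $\mc E(z(\tau))$ is the profile of a solution.
\item[(ii)] For \underline{every} solution there is such an orbit with
$|\brho(\tau)-\mc E(z(\tau))|_X\le Ce^{-\kappa\tau}$ for all large $\tau$.
\item[(iii)] If $|z_0|<1$ and $\delta=|\brho(0)-\mc E(z_0)|_X$ is small enough, then $|z(0)-z_0|\le C\delta$, and the bound in {\rm(ii)} holds for all $\tau\ge0$ with $C\delta$ in place of $C$.
\item[(iv)] The centers of mass of $d$ of the components of $\mc E(z)$, multiplied by a constant, form a map that is $\ve$-close to the identity in $C^1(\DD)$.
\end{itemize}
\end{thm}

Thus the rescaled system has a globally attracting inertial manifold, and rotational symmetry is the only restriction on the dynamics there, up to small perturbations.

\begin{exm}[{\bf Periodic and chaotic spreading}]
Let $f$ be a vector field on $\rr^{d-1}$ with a hyperbolic attractor near the origin, for instance a limit cycle or a suspended Plykin attractor. For $z_d\ne0$ put $e=z_d/|z_d|$ and $y_j=z_j\cdot e$, $j<d$. Define
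\[
F_d=(\tfrac12-|z_d|)e,\qquad F_j=f_j(y)e-(z_j-y_je),
\]
and deform this field to $-z$ away from the attractor by an invariant cut-off. Modulo rotations, $F$ has the same hyperbolic attractor as $f$. By structural stability \cite[\S18.2]{KH}, so does $\tilde F$, up to orbit equivalence. By (iii), an open set of data gives solutions that obey \eqref{decay} and whose profiles approach this attractor.
\end{exm}

\begin{rmk}
The number of species in these theorems is large, and we do not estimate it. The matrices have entries of both signs, so the conjecture of \cite{HT} for nonnegative symmetric matrices is not affected. Theorem \ref{T1} uses exact coincidences among the entries of $\mathbf B$, and we do not claim that it survives general perturbations of $\mathbf B$.
\end{rmk}

Several earlier ideas enter the proofs. Prescribing the dynamics within a class of equations is the theme of Smale's theorem on competing species \cite{S}, and of the realization method of Pol\'a\v cik \cite{P,DP}. Vakulenko \cite{V} combined that method with neural networks and inertial manifolds. Results of this kind choose a nonlinearity, variable coefficients or sources. In \eqref{PKS} the kernel and the nonlinearity are fixed, and only a constant matrix is free. We treat each species as a filter with fading memory, in the spirit of \cite{BC}, and reduce to an ODE by the Lyapunov-Perron method, as is done for equations with small delay \cite{Ch}.

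Undecidability is known for the blow-up of polynomial ODEs \cite{GBC}, and for reachability in suitably designed potential wells and Euler flows \cite{T,CMPP}. It does not follow from an approximation theorem such as Theorem \ref{T3}, because an error of size $\ve$ destroys a long computation in a bounded region. Our main new step is to build a machine that needs only certain linear identities, and to make these identities hold \emph{exactly} in \eqref{PKS} by duplicating species. The machine copies registers by relaxation, as in \cite{Br}. Its control is a heteroclinic network \cite{AP} that slows down geometrically, as in \cite{ML}, so that all remaining errors are summable.

Section 2 studies one species in a given potential, and Section 3 assembles species into networks. Section 4 proves Theorem \ref{T3} and the exact identities. Section 5 constructs a switch for blow-up and proves Theorem \ref{T2}. Section 6 proves Theorem \ref{T1}.

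\subsection{Notations}
We write $|\cdot|_p$ for the $L^p(\rr^2)$ norm, $G=\frac1{2\pi}e^{-|x|^2/2}$, and $\av h=\int hG\,dx$. Let $H=\{h\in L^2(G\,dx):\av h=0\}$. Let $H^1\subset H$ be the subspace normed by $\av{|\na h|^2}^{1/2}$. Let $E\subset H^1$ be the space of $C^1$ functions with bounded gradient, normed by $|\na c|_\infty$. Potentials are taken modulo constants and are represented with $\av c=0$. The map $w\mapsto K*w$ is bounded from $X$ to $E$, with $|K*w|_E\le C(|w|_1+|w|_4)$. We put $U=K*G$.

\section{Preliminaries}
\subsection{An a priori estimate}
With $a_{\al\beta}=b_{\al\beta}M_\beta$ and $\mc L\rho=\Delta\rho+\na\cdot(x\rho)$, the profile solves
\begin{equation}\label{prof}
\partial_\tau\rho_\al=\mc L\rho_\al-\na\cdot(\rho_\al\na c_\al),\qquad c_\al=\sum_\beta a_{\al\beta}K*\rho_\beta .
\end{equation}
We call $c_\al$ the \emph{potential} of species $\al$, and we call the species \emph{free} if its row of $\mathbf B$ is zero. We have $e^{s\mc L}w(x)=\int G_s(x-e^{-s}y)w(y)\,dy$, where $G_s$ is the centered Gaussian of variance $1-e^{-2s}$. By Young's inequality, $e^{s\mc L}$ is uniformly bounded on $X$, and
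\begin{equation}\label{semi}
\begin{aligned}
|e^{s\mc L}w|_X&\le Ce^{-s}|w|_X\qquad\text{if }\textstyle\int w=0,\\
|e^{s\mc L}\na\cdot Y|_X&\le Ce^{-s}(1+s^{-3/4})\big(|(1+|x|)Y|_1+|Y|_2\big).
\end{aligned}
\end{equation}
For the first bound with $s\ge1$, subtract $G_s(x)$ under the integral. The usual contraction argument now gives local well-posedness in $X$. The solution is nonnegative, is smooth for positive times, and continues as long as its $L^4$ norm is bounded. The profile of a free species tends to $G$ at the rate $e^{-\tau}$.

\begin{lem}\label{L4}
For every $\Sigma$ there is $Y(\Sigma)$ such that $\frac d{d\tau}|\rho_\al|_4^4\le-1$ whenever $|\rho_\al|_4^4\ge Y(\Sigma)$ and $\sum_\beta(a_{\al\beta})_+|\rho_\beta|_4\le\Sigma$. In particular, if $\mathbf B$ is essentially dissipative, every profile is global and bounded in $L^4$.
\end{lem}
\begin{proof}
Put $u=\rho_\al^2$ and $y=|u|_2^2$. Then
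\[
\dot y=-3|\na u|_2^2+6y+3\sum_\beta a_{\al\beta}\int u^2\rho_\beta\le-3|\na u|_2^2+6y+3\Sigma|u|_{8/3}^2 .
\]
The Gagliardo-Nirenberg inequalities give $|u|_{8/3}^2\le Cy^{3/4}|\na u|_2^{1/2}$ and, since $\int u^{1/2}=1$, also $y\le C|\na u|_2^{3/2}$. Hence $\dot y\le-y^{4/3}/C+C(1+\Sigma^{4/3})y$. The last assertion follows by induction along the order of $\mc I$.
\end{proof}

\subsection{One species in a given potential}
A \emph{signal} is a bounded continuous map from $\rr$ to a Banach space. Besides $\|u\|_\infty$, we use the seminorms
\[
\|u\|_\gamma=\sup_{\tau\le0}e^{\gamma\tau}|u(\tau)|,\qquad\gamma\ge0 .
\]
An \emph{operator} $\mc S$ maps signals to signals. It is required to be smooth near a ball $\|u\|_\infty\le R$, to be causal, and to commute with time translations. It therefore maps constant signals to constant signals, and this defines its \emph{static characteristic} $\mc S^\circ$.

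Given the ball and a \emph{rate} $\gamma$, put
\[
[\mc S]_j=\sup|D^j\mc S[u](a_1,\dots,a_j)(0)|,\qquad j\ge0 .
\]
The supremum is over $u$ in the ball, over $\gamma_i\ge0$ with $\sum\gamma_i\le\gamma$, and over signals with $\|a_i\|_{\gamma_i}\le1$. By translation invariance,
\[
\|D^j\mc S[u](a_1,\dots,a_j)\|_{\gamma_1+\dots+\gamma_j}\le[\mc S]_j\prod_i\|a_i\|_{\gamma_i}.
\]
We call $\mc S$ \emph{regular} if all $[\mc S]_j$ are finite. By the chain rule, compositions of regular operators are regular, and
\begin{equation}\label{chain}
[\mc S\circ\mc S'-\mc S\circ\mc S'']_j\le C\max_{i\le j}[\mc S'-\mc S'']_i .
\end{equation}
Here $C$ depends on the seminorms of $\mc S$ up to order $j+1$, and on those of $\mc S',\mc S''$ up to order $j$. We write $\mc S=O_1(\delta)$ for $[\mc S]_0+[\mc S]_1\le C\delta$.

\begin{lem}\label{resp}
There are $r_0>0$ and an operator $c\mapsto w[c]$ from $E$-valued to $X$-valued signals, regular at rate $1/2$ on the ball of radius $2r_0$, with the following properties.

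{\rm(a)} $G+w[c]$ is a probability density and solves $\partial_\tau\rho=\mc L\rho-\na\cdot(\rho\na c)$. For constant $c$ it equals $Ge^c/\av{e^c}$.

{\rm(b)} Let $\rho$ be a probability density that solves this equation for $\tau\ge\tau_0$ with another potential $c'$, where $|c'|_E\le2r_0$. Put $\tilde w=\rho-G-w[c]$. Then
\[
\sup_{\tau\ge\tau_0}e^{(\tau-\tau_0)/2}|\tilde w(\tau)|_X\le C|\tilde w(\tau_0)|_X+C\sup_{\tau\ge\tau_0}e^{(\tau-\tau_0)/2}|c'(\tau)-c(\tau)|_E .
\]
\end{lem}
\begin{proof}
Let $\Gamma(w,c)(\tau)=-\int_0^\infty e^{s\mc L}\na\cdot(w\na c)(\tau-s)\,ds$. By \eqref{semi},
\[
\|\Gamma(w,c)\|_{\gamma_1+\gamma_2}\le C_0\|w\|_{\gamma_1}\|c\|_{\gamma_2}\qquad\text{for }\gamma_1+\gamma_2\le1/2 .
\]
Put $r_0=1/(4C_0)$ and $w[c]=\sum_{n\ge1}\Gamma(\cdot,c)^nG$. This power series is regular, and it is the only bounded solution of $w=\Gamma(G+w,c)$. Uniqueness gives the formula for constant $c$.

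In (b), the function $\tilde w$ has mean zero and solves
\[
\partial_\tau\tilde w=\mc L\tilde w-\na\cdot\big(\tilde w\na c'+(G+w[c])\na(c'-c)\big).
\]
Apply Duhamel's formula and \eqref{semi} on bounded time intervals. The term containing $\tilde w\na c'$ is absorbed because $2r_0C_0=1/2$. Finally, (b) shows that $G+w[c]$ is the limit of the solutions starting from $G$ at $\tau_0\to-\infty$. So it is nonnegative.
\end{proof}

\subsection{The static response}
The map $h\mapsto K*(Gh)$ is compact, self-adjoint and positive definite on $H$. Indeed, its quadratic form is $|\na K*(Gh)|_2^2$, and it maps $H$ into $H^1$. It also maps $H$ boundedly to $L^4(G\,dx)$, and $H\cap L^4(G\,dx)$ boundedly to $E$. Let $\mu$ be its largest eigenvalue and put
\[
Qh=\mu^{-1}K*(Gh).
\]
Then $Q^2$ is bounded from $H$ to $E$. We denote the spectral projections of $Q$ by $P_\lambda$.

\begin{lem}\label{spec}
{\rm(a)} The eigenspace of $Q$ for the eigenvalue $1$ has an orthonormal basis $\phi=(\phi_1,\phi_2)=f(|x|)x/|x|$, with $f\ge0$.

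{\rm(b)} There are two different eigenvalues whose projections of $U$, denoted $\psi$ and $\psi'$, are nonzero. They can be chosen so that $x\cdot\na\psi\le-c_\varrho|x|^2$ on every ball $|x|\le\varrho$, with $c_\varrho>0$.
\end{lem}
\begin{proof}
(a) The eigenspace consists of the maximizers of $\av{c^2}/|\na c|_2^2$ on $H$, and it splits into angular modes. A mode $k\ge2$ has a smaller quotient than the mode $1$ with the same radial factor. For radial $c\ne0$, use the variable $m=1-e^{-|x|^2/2}$. Legendre's inequality gives
\[
|\na c|_2^2=4\pi\int_0^1(1-m)\log\frac1{1-m}\,c_m^2\,dm>4\pi\int_0^1m(1-m)c_m^2\,dm\ge8\pi\av{c^2}.
\]
Now we follow Hersch \cite{He}. Let $\xi:\rr^2\to S^2$ be the inverse stereographic projection, dilated so that $\av{\xi_3}=0$. Each component satisfies $|\na\xi_i|_2^2=8\pi/3$, and $\sum\av{\xi_i^2}=1$. The radial inequality gives $\av{\xi_3^2}<1/3$. Hence $\av{\xi_1^2}>1/3$, and so $\mu>1/(8\pi)$. Thus only the mode $1$ occurs. Its radial factor solves a second order ODE and is regular at the origin, so it is unique up to a constant. It has one sign, because $|f|$ also gives a maximizer.

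(b) For radial $h\in H$ we have
\[
(Qh)'(r)=-\frac1{2\pi\mu r}\int_{|x|<r}Gh .
\]
So $Q$ preserves the cone of radial nonincreasing functions, and this cone contains $U$. Let $\lambda$ be the largest eigenvalue with $\psi:=P_\lambda U\ne0$. Then $\psi=\lim\lambda^{-j}Q^jU$ lies in the cone. Hence $\int_{|x|<r}G\psi$ is positive for all $r>0$, and is of order $r^2$ near zero. This gives the bound on $x\cdot\na\psi$. Finally $U$ is not an eigenfunction, because $\int\Delta U\ne0$. So it has a second nonzero component.
\end{proof}

We write $Pc=\av{c\phi}\in\rr^2$, so that $|Pc|\le|c|_E$. Both $P$ and the map $\zeta\mapsto\zeta\cdot\phi$ act on $d$-tuples componentwise.

\section{Networks of species}
Put $\mc M[c]=K*w[c]$. A \emph{network} with $E$-valued inputs is a finite list of signals $o_i=\mc M[c_i]$. Each $c_i$ is a fixed linear combination of the inputs, of the constant signal $U$, and of $o_1,\dots,o_{i-1}$. The output of the network is one more such combination. A network is \emph{admissible} on a ball of inputs if $\sup\|c_i\|_\infty<r_0$ there, for all $i$. It is then an equivariant operator, regular at rate $1/2$, and it depends continuously on its coefficients.

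An operator is \emph{realizable} at a given rate if, on every ball, it is regular and is a limit of admissible networks in all the seminorms $[\cdot]_j$. By \eqref{chain}, realizable operators are closed under linear combinations, compositions and such limits.

By Lemma \ref{resp}, the following limits as $\delta\to0$ exist and are realizable at rate $1/2$:
\[
Sc=\lim\frac{\mc M[\delta c]}{\mu\delta},\qquad S_2[c]=\lim\frac{\mc M[\delta c]+\mc M[-\delta c]}{\mu\delta^2}.
\]
Expanding $e^c/\av{e^c}$, we find $S^\circ=Q$ and $S_2^\circ(c)=Q(c\diamond c)$, where $a\diamond b=ab-\av{ab}$.

\subsection{Static functions}
Feed an operator with the constant inputs $z_i\cdot\phi$ and $m_jU$, where $z\in Z$ and the $m_j$ are real. Let $\mathscr C$ be the closure in $C^1_{\rm loc}$ of the resulting $E$-valued functions of $(z,m)$, over all operators that are realizable at rate $1/2$.

\begin{lem}\label{static}
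$\mathscr C$ contains $\Psi_1(z)\cdot\phi$ for every smooth equivariant $\Psi_1:Z\to\rr^2$. It contains $\Psi_2(z,m)\psi$ for every smooth real $\Psi_2$ that is invariant in $z$.
\end{lem}
\begin{proof}
The vector space $\mathscr C$ contains $U$, $m_jU$ and $z_i\cdot\phi$. It is stable under $Q$ and, by polarization, under $(a,b)\mapsto Q(a\diamond b)$. For each eigenvalue $\lambda$, choose polynomials with $p_n(Q)\to\lambda^{-2}P_\lambda$ in the operator norm of $H$. Then $Q^2p_n(Q)\to P_\lambda$ as maps from $H$ to $E$. So $\mathscr C$ is stable under $P_\lambda$ and under $(a,b)\mapsto P_\lambda(a\diamond b)$.

Suppose that each of $a,b,c\in\mathscr C$ takes values in one eigenspace, that of $a$ having eigenvalue $\lambda$. Suppose also that $\av{ac}\equiv0$. We claim that
\begin{equation}\label{rule}
\av{bc}\,a\in\mathscr C .
\end{equation}
Let $\Pi_n$ be the sum of the first $n$ spectral projections. The function $P_\lambda\big(b\diamond\Pi_n(a\diamond c)-a\diamond\Pi_n(b\diamond c)\big)$ lies in $\mathscr C$. It is given by a trilinear map on finite-dimensional spaces, and these maps converge as $n\to\infty$. The limit is \eqref{rule}, by the identity
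\[
b\diamond(a\diamond c)-a\diamond(b\diamond c)=\av{bc}a-\av{ac}b .
\]

Call a scalar function $g$ \emph{available} if $g\psi\in\mathscr C$. The functions $1$ and $m_j$ are available. So is $z_i\cdot z_j$, by \eqref{rule} with $(a,b,c)=(\psi,z_i\cdot\phi,z_j\cdot\phi)$. If $g,g'$ are available, the triple $(\psi',g\psi,g'\psi)$ gives $gg'\psi'\in\mathscr C$. The triple $(\psi,gg'\psi',\psi')$ then shows that $gg'$ is available. Finally, $(z_i\cdot\phi,g\psi,\psi)$ gives $g\,z_i\cdot\phi\in\mathscr C$.

By the first fundamental theorem for $O(2)$ \cite{We}, invariant polynomials are polynomials in the $z_i\cdot z_j$, and equivariant polynomials are sums $\sum g_iz_i$ with invariant $g_i$. The lemma follows by polynomial approximation and averaging over $O(2)$.
\end{proof}

\subsection{A slow variable}
For small $\nu>0$ define
\[
Jv(\tau)=\nu\int_0^\infty e^{-\nu s}Pv(\tau-s)\,ds .
\]
Thus $z=Jv$ is the bounded solution of $\dot z=\nu(Pv-z)$. By \eqref{semi}, $S$ extends to a regular linear operator of rate $1/2$ from $H^1$-valued to $E$-valued signals.

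\begin{lem}\label{low}
For every small $\nu$ there is a linear operator $\mc H$ on $H^1$-valued signals such that $S\mc H$ is realizable at rate $\nu/2$ and
\[
\|\mc Hv-Jv\cdot\phi\|_\gamma\le C\nu\|v\|_\gamma,\qquad0\le\gamma\le\nu/2 .
\]
\end{lem}
\begin{proof}
Let $A=-\Delta+x\cdot\na$ on $H$. It is self-adjoint with compact resolvent, $A\ge1$, and $A^{1/2}:H^1\to H$ is an isometry. Since $\mc L(Gh)=-GAh$ and $-\na\cdot(G\na c)=GAc$, the operator $S$ is convolution in time with $Qe^{-sA}A$.

The operator $N=A^{1/2}QA^{1/2}\ge0$ is bounded on $H$, because
\[
|\na K*(Gh)|_2\le|G\na A^{-1}h|_2\le C|A^{-1/2}h|_H .
\]
After conjugation by $A^{1/2}$, the kernel of $S$ is $Ne^{-sA}$. Hence $\sum_{j\ge0}\theta^jS^{j+1}$ is the Dyson series of the kernel $Ne^{-s(A-\theta N)}$.

For $\theta\ge0$, let $\lambda(\theta)$ be the lowest eigenvalue of $A-\theta N$. The operator $A-N=A^{1/2}(1-Q)A^{1/2}$ is nonnegative. Its null space is spanned by $e_i=A^{-1/2}\phi_i$, $i=1,2$, and $O(2)$ acts irreducibly on it. So the lowest eigenvalue stays double, and isolated from the rest of the spectrum, for $\theta$ near $1$. With $\lambda_1=|e_1|_H^{-2}$, perturbation theory gives
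\[
\lambda(\theta)=\lambda_1(1-\theta)+O((1-\theta)^2).
\]
If $\Pi$ is the orthogonal projection on that null space, then $A^{-1/2}N\Pi A^{1/2}c=\lambda_1Pc\cdot\phi$.

Choose $\theta<1$ with $\lambda(\theta)=\nu$, and put $\mc H=(1-\theta)\sum_{j\ge0}\theta^jS^{j+1}$. By the spectral theorem, its kernel on $H^1$ is
\[
c\mapsto\nu e^{-\nu s}Pc\cdot\phi+O\big(\nu^2e^{-\nu s}+\nu e^{-\lambda_*s}\big)|c|_{H^1},
\]
where $\lambda_*>0$ does not depend on $\nu$. This gives the estimate.

It remains to see that the series converges at rate $\nu/2$. Choose $\theta'\in(\theta,1)$ with $\lambda(\theta')=3\nu/4$. For complex $\vartheta$ with $|\vartheta|\le\theta'$, the real part of $A-\vartheta N$ is at least $3\nu/4$. So $\|e^{-s(A-\vartheta N)}\|\le e^{-3\nu s/4}$. By Cauchy's estimates, the kernel of $\theta^jS^{j+1}$ is at most $C(\theta/\theta')^je^{-3\nu s/4}$. Thus $S\mc H$ is a limit of polynomials in $S$ at rate $\nu/2$.
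\end{proof}

\begin{lem}\label{quasi}
Let $\mc S$ be regular at rate $1/2$ on the ball of radius $R$ of $Z$-valued signals. Then $\mc S\circ J-\mc S^\circ\circ J=O_1(\nu)$ at rate $\nu/2$, on the ball of radius $R$.
\end{lem}
\begin{proof}
Let $z=Jv$, $\zeta=Ja$ and $\gamma\le\nu/2$. Then $\|\zeta\|_\gamma\le2\|a\|_\gamma$ and $\|\dot\zeta\|_\gamma\le3\nu\|a\|_\gamma$. Hence $\|\zeta-\zeta(0)\|_{1/4}\le C\nu\|a\|_\gamma$, and likewise $\|z-z(0)\|_{1/4}\le C\nu$. It follows that $\mc S[z](0)-\mc S^\circ(z(0))=O(\nu)$. The difference of the derivatives is the value at time $0$ of
\[
\big(D\mc S[z]-D\mc S[z(0)]\big)\zeta+D\mc S[z(0)]\big(\zeta-\zeta(0)\big).
\]
This is $O(\nu)\|a\|_\gamma$, by the bounds $[\mc S]_2$ and $[\mc S]_1$ with weights $1/4$.
\end{proof}

\begin{pro}\label{net}
Let $\Psi:Z\to E$ be one of the functions of $z$ in Lemma \ref{static}, and let $R,\delta>0$. For every sufficiently small $\nu$ there is a network $\mc N$ with rational coefficients, admissible on the ball of radius $R$, such that
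\[
[\mc N-\Psi\circ J]_0+[\mc N-\Psi\circ J]_1\le\delta\qquad\text{at rate }\nu/2 .
\]
\end{pro}
\begin{proof}
By Lemma \ref{static}, choose $\mc P$, realizable at rate $1/2$, such that $\mc P^\circ(z\cdot\phi)$ is $\delta/8$-close to $\Psi(z)$ in $C^1(|z|\le R)$. Apply Lemma \ref{low} with \eqref{chain}, and then Lemma \ref{quasi}. Since $Q\phi=\phi$, we get
\[
\mc P[S\mc Hv]=\mc P[S(Jv\cdot\phi)]+O_1(\nu)=\mc P^\circ(Jv\cdot\phi)+O_1(\nu).
\]
The left side is realizable at rate $\nu/2$. Approximate it by a network, and then move the coefficients to nearby rational numbers.
\end{proof}

\section{Long time behavior}
\subsection{Proof of Theorem \ref{T3}}
We approximate $F$ by an equivariant polynomial and modify it outside $\DD$. So we may assume that
\begin{equation}\label{form}
F(z)=\sum_{l\ge1}g_l(z)\TT_lz\ \text{ on }Z,\qquad F(z)\cdot z<0\ \text{ for }|z|\ge1 .
\end{equation}
The sum is finite, the $g_l$ are smooth invariant functions, and the $\TT_l$ are rational $d\times d$ matrices. Put $\TT_0=I$. We choose small parameters in the order $\eta$, $r$, $\ell$, $\nu$.

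\step1 \emph{A universal bound.} We use a free species $0$ and, for $i=1,\dots,d$, two species $\mathsf a_i$ and $\mathsf b_i$. Put
\[
c_{\mathsf b_i}=-K*(\rho_{\mathsf a_i}-\rho_0),\qquad v_i=-K*(\rho_{\mathsf b_i}-G).
\]
The species $\mathsf b_i$ is attracted only by the species $0$. Apply Lemma \ref{L4} with $\Sigma=2|G|_4$. It gives a constant $R$, depending only on $d$, such that
\begin{equation}\label{bound}
|v(\tau)|_E\le R\qquad\text{for all large }\tau,
\end{equation}
\emph{whatever the potentials of the $\mathsf a_i$ are}. After enlarging $R$, this bound holds for all $\tau\ge0$ if $\rho_0(0)$ is close to $G$ and each $\rho_{\mathsf b_i}(0)$ is close to a density of the form $G+w[c](0)$.

If $\mathsf a_i$ is given a small potential $c$, the response of $v_i$ is $\mc W[c]=-\mc M[-\mc M[c]]$. This operator is regular at rate $1/2$ on a small ball, and $\mc W^\circ(c)=\mu^2Q^2c+O(|c|_E^2)$.

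\step2 \emph{The matrix.} Let $\chi:Z\to[0,1]$ be smooth and radial, with $\chi=1$ for $|z|\le2$ and $\chi=0$ for $|z|\ge3$. Let $b$ be smooth, radial and supported in $1<|z|<3$, such that $F+bz$ points strictly outward on $|z|=2$. Define
\begin{align*}
\Phi(z)&=\chi\big(\tfrac z{2r}\big)\Big(z+\eta rF\big(\tfrac zr\big)\Big)=:\sum_{l\ge0}h_l(z)\TT_lz,
&\Theta_i(z)&=\mc W^\circ\big(\mu^{-2}\Phi_i(z)\cdot\phi\big),\\
\hat\Theta(z)&=\Theta(z)+\eta\,b\big(\tfrac zr\big)\,z\cdot\phi,
&\hat F(z)&=\chi\big(\tfrac zr\big)\big(P\hat\Theta(z)-z\big).
\end{align*}
Then $P\Theta-\Phi$ is $O(r^2)$, and its derivative is $O(r)$. Fix $\eta$ small and then $r\ll\eta$, so that the following hold.
\begin{itemize}
\item ${\rm Lip}\,\hat F\le1/16$ and $|\hat\Theta|_E\le R/2$.
\item $(\eta r)^{-1}\hat F(r\,\cdot)$ is $\ve/2$-close to $F$ in $C^1(\DD)$.
\item $\hat F(z)\cdot z>0$ for $|z|=2r$.
\item For some $r'<r$, we have $(P\Theta(z)-z)\cdot z<0$ for $|z|\ge r'$.
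\end{itemize}
Note that $\hat\Theta=\Theta$ for $|z|\le r$.

Proposition \ref{net}, with $d+1$ inputs, gives networks $\mc G_l[a;v]$ that approximate $\mu^{-2}h_l(Jv)\,Ja\cdot\phi$ on a large ball. Put
\begin{equation}\label{arch}
\mc N_i[v]=\sum_{l\ge0}\mc G_l[(\TT_lv)_i;v],\qquad\mc F_i[v]=\mc W[\mc N_i[v]].
\end{equation}
The same $\mc G_l$ is used for all $i$. By \eqref{chain} and Lemma \ref{quasi}, for any $\ell>0$ we can arrange that
\begin{equation}\label{rem}
\mc F[v]=\Theta(Jv)+\mc R[v],\qquad[\mc R]_0,[\mc R]_1\le\ell,\qquad[\mc R]_2<\infty,
\end{equation}
at rate $\nu/2$ on the ball $\|v\|_\infty\le R$.

Introduce one species of unit mass for each element $o_j$ of the networks $\mc N_i$, with potential $c_j$. Give $\mathsf a_i$ the output of $\mc N_i$ as its potential. In all these linear combinations, replace
\[
o_j\ \text{ by }\ K*(\rho_j-\rho_0),\qquad U\ \text{ by }\ K*\rho_0,\qquad v_i\ \text{ by }\ -K*(\rho_{\mathsf b_i}-\rho_0).
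\]
This defines a rational matrix $\mathbf B$ with zero diagonal. It is essentially dissipative for the following order: the species $0$, the $\mathsf b_i$, the network species, the $\mathsf a_i$.

For a signal $v$ in the ball, let $\brho[v]$ collect the responses $G+w[c]$ of the network species, of the $\mathsf a_i$ and of the $\mathsf b_i$, together with $\rho_0=G$. This is a regular operator. If $v=\mc F[v]$ for $\tau\ge0$, then $\brho[v]$ solves \eqref{prof} for $\tau\ge0$.

\step3 \emph{Slow solutions.} Consider on $(-\infty,0]$ the modified problem
\begin{equation}\label{mod}
v=\hat\Theta(z)+\mc R[v],\qquad\dot z=\nu\big(\hat F(z)+P\mc R[v]\big),\qquad z(0)=z_0 .
\end{equation}
After integrating the second equation, this is a fixed point problem $(z,v)=\mc T(z,v)$. We pose it on pairs with $\|z\|_\gamma<\infty$ and $\|v\|_\infty\le R$. Let $L=1+{\rm Lip}\,\hat\Theta$ and $\gamma\in\{\nu/4,\nu/2\}$. The map $u\mapsto\nu\int_\tau^0u$ has norm at most $4$ for $\|\cdot\|_\gamma$. Hence, for small $\ell$, the map $\mc T$ is a $\frac12$-contraction in the norm $\|z\|_\gamma+\|v\|_\gamma/(4L)$. Its fixed point $Y(z_0)=(z^{z_0},v^{z_0})$ is equivariant. It is Lipschitz in $z_0$ for both weights, with a constant depending only on $L$.

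Next we prove regularity. Put $Y_\pm=Y(z_0\pm h)$, $\bar Y=\frac12(Y_++Y_-)$ and $\mathsf d=Y_++Y_--2Y(z_0)$. The initial values cancel in $\mathsf d$, so
\[
\mathsf d=\big(\mc TY_++\mc TY_--2\mc T\bar Y\big)+2\big(\mc T\bar Y-\mc TY(z_0)\big).
\]
In the norm with weight $\nu/2$, the first term is at most $C\|Y_+-Y_-\|_{\nu/4}^2\le C|h|^2$, by the bounds on second derivatives. The second term is at most half the norm of $\mathsf d$. So $Y$ has second differences $O(|h|^2)$, and is therefore $C^{1,1}$ for the weight $\nu/2$. The same splitting shows that
\[
\check F(z_0)=\hat F(z_0)+P\mc R[v^{z_0}](0)\qquad\text{and}\qquad\check{\mc E}(z_0)=\brho[v^{z_0}](0)
\]
are $C^{1,1}$. Moreover $|\check F-\hat F|_{C^1}\le C\ell$.

By uniqueness and translation invariance, $z^{z_0}$ is the backward orbit of $\dot z=\nu\check F(z)$, and $v^{z_0}(\tau)=v^{z(\tau)}(0)$. Thus every complete orbit of this ODE gives a solution of the two equations in \eqref{mod} on $\rr$. We call it a \emph{slow solution}. Put
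\[
\tilde F=(\eta r)^{-1}\check F(r\,\cdot),\qquad\mc E=\check{\mc E}(r\,\cdot),\qquad\omega=\eta\nu .
\]
For small $\ell$, the field $\tilde F$ is $\ve$-close to $F$. Also $\check F$ points inward on $|z|=r$ and outward on $|z|=2r$.

Let $|z_0|\le r$. The orbit stays in $|z|\le2r$ at all times, and in $|z|\le r$ for $\tau\ge0$. The first fact turns \eqref{mod} into $\dot z=\nu(Pv-z)$, so $z=Jv$. The second fact then gives $v=\mc F[v]$ for $\tau\ge0$. This proves (i).

The center of mass of $Ge^c/\av{e^c}$, for $c=\mu^{-2}\zeta\cdot\phi$, is $\kappa_1\zeta+O(|\zeta|^2)$. Here $\kappa_1=\mu^{-2}\av{x_1\phi_1}>0$. As in \eqref{rem}, we may assume that the center of mass of $\mathsf a_i$ in $\brho[v]$ equals this function at $\zeta=\Phi_i(Jv)$, up to $O_1(\ell)$. Divide by $\kappa_1r$. We obtain a map of $z_0/r$ that is $O(\eta+r+\ell/r)$-close to the identity in $C^1$. This proves (iv), and shows that $\mc E$ is an embedding.

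\step4 \emph{Every solution tracks a slow solution.} Let $\brho$ be any profile. It is global by Lemma \ref{L4}. Let \eqref{bound} hold for $\tau\ge\tau_0$, and redefine $v$ to be constant for $\tau\le\tau_0$. Apply Lemma \ref{resp}(b) successively to the network species, to the $\mathsf a_i$ and to the $\mathsf b_i$. At each stage, the actual potential differs from the one in $\brho[v]$ by $O(e^{-\tau/2})$, so it is eventually below $2r_0$. We conclude that
\begin{equation}\label{forget}
\brho-\brho[v]=O(e^{-\tau/2}),\qquad v-\mc F[v]=O(e^{-\tau/2}).
\end{equation}
Hence $z=Jv$ satisfies $|z|\le R$ and
\[
\dot z=\nu\big(P\Theta(z)-z+O(\ell)+O(e^{-\tau/2})\big).
\]
For small $\ell$, it follows that $|z|\le r'$ for all large $\tau$.

So $(z,v)$ solves the two equations in \eqref{mod} up to errors that are bounded on $\rr$ and are $O(e^{-\tau/2})$ at $+\infty$. In particular, the errors are at most $\Lambda_0e^{-\nu\tau/2}$ on $\rr$, for some $\Lambda_0$. Let $(z^T,v^T)$ be the slow solution with $z^T(T)=z(T)$. The contraction estimate, translated to time $T$, gives
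\[
|z-z^T|+|v-v^T|_E\le C\Lambda_0e^{-\nu\tau/2}\qquad\text{for }\tau\le T,
\]
with $C$ independent of $T$. Along a sequence $T\to\infty$, the points $z^T(0)$ converge. The limiting slow solution $(\bar z,\bar v)$ satisfies the same bound on all of $\rr$. In particular $|\bar z|\le r$ for large $\tau$. By \eqref{forget} and the regularity of $\brho[\cdot]$, we obtain (ii) with $\kappa=\nu/2$.

For (iii), let $\brho(0)$ be $\delta$-close to $\check{\mc E}(z_0)$, where $|z_0|<r$. Then \eqref{bound} holds for all $\tau\ge0$. This time we extend $v$ to the past by $v^{z_0}+v(0)-v^{z_0}(0)$. Then $\brho[v](0)$ is $C\delta$-close to $\brho(0)$. So \eqref{forget} holds for $\tau\ge0$ with constants $C\delta$. The curve $z=Jv$ is $C\delta$-close to $z^{z_0}$ for $\tau\le0$, and it stays in $|z|\le r$ for $\tau\ge0$. Thus $\Lambda_0\le C\delta$, and (iii) follows. \qed

\medskip
If the data are even in $x_2$ and $z_0\in(\rr\times\{0\})^d$, then the orbit in (iii) lies in this subspace, because the curves $z$ and $z^T$ do.

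\subsection{Exact identities}
Let $F$ be given in the form \eqref{form}. Call $I\subset\{1,\dots,d\}$ \emph{closed} if $(\TT_lz)_I$ depends only on $z_I$, for every $l$. We then write $(\TT_lz)_I=\TT_l^Iz_I$. Suppose that some of the indices $l$ are assigned a \emph{gate}. This is a coordinate $j(l)$ such that $\{j(l)\}$ is closed and $g_l=0$ on $\{z_{j(l)}=0\}$.

\begin{pro}\label{exact}
The networks can be chosen so that, for every closed $I$, the following hold.

{\rm(a)} $\tilde F_I=0$ on $\{z_I=0\}$.

{\rm(b)} Let $z_I=0$. Let $\mathbf C$ be a real matrix that commutes with $\TT_l^I$ for all $l$, except possibly for those $l$ whose gate vanishes at $z$. Then $\mathbf C$ commutes with $\partial\tilde F_I/\partial z_I$ at $z$.

{\rm(c)} Suppose that the $\TT_l$ depend affinely on a real parameter $m\in[0,1]$, and that the inequality in \eqref{form} holds for all $m$. Then the same networks $\mc G_l$ serve for all $m$, all constants are uniform in $m$, and $\mc E$ is continuous in $m$.
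\end{pro}
\begin{proof}
Replace $\mc G_l[a;v]$ by $\mc G_l[a;v]-\mc G_l[0;v]$. If $l$ has a gate, subtract from the result the same network with $v_{j(l)}$ replaced by $0$. These operations use copies of the network. They do not change the operator being approximated, and they multiply the error by at most $4$. Now $\mc G_l[a;v]$ vanishes \emph{exactly} if $a\equiv0$, or if $v_{j(l)}\equiv0$.

Since $\mc W[0]=0$, the contraction $\mc T$ preserves the set $\{z_I\equiv0,\ v_I\equiv0\}$ when $z_{0,I}=0$. So the fixed point lies in this set. This proves (a). It also shows that a gate which vanishes at $z_0$ vanishes, together with $v_{j(l)}$, along the whole slow solution.

For (b), linearize the $I$-components of \eqref{mod} along this slow solution. As $\mc G_l[0;\cdot]\equiv0$, the linearization of $\mc G_l[(\TT_lv)_i;v]$ is $\mc K_l(\TT_l^I\delta v_I)_i$. The linear operator $\mc K_l$ does not depend on $i\in I$, and it is zero if the gate of $l$ vanishes. The operator $\mc W$ is linearized at $0$ for every $i\in I$. The maps $\Theta$, $\hat\Theta$ and $\hat F$ have linearizations of the same form. We thus obtain a closed linear system for $(\delta z_I,\delta v_I)$, all of whose operators commute with $\mathbf C$.

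These operators extend by continuity to the closure of the bounded signals in $\|\cdot\|_{\nu/2}$, and the system is a contraction there. The derivative of $Y_I$ with respect to $z_{0,I}$ solves it, because the Taylor remainders are $O(\|\cdot\|_{\nu/4}^2)$. By uniqueness this derivative commutes with $\mathbf C$, and hence so does $\partial\tilde F_I/\partial z_I$.

For (c), the estimates above use only bounds on the $\TT_l$ and strict inequalities on compact sets. The maps $\mc T$ and $\brho[\cdot]$ are Lipschitz in $m$.
\end{proof}

\section{A switch for blow-up}
Take a system that contains a free species $0$ of unit mass and whose solutions are global. Add two species $+$ and $-$ of unit mass, which do not act on the others, with potentials
\begin{equation}\label{switch}
c_+=30\,K*(\rho_++\rho_--2\rho_0)+u,\qquad c_-=-30\,K*(\rho_++\rho_--2\rho_0).
\end{equation}
Here $u$ is a linear combination of the $K*\rho_\beta$ of the original species. Since $30>8\pi$, the species $+$ is supercritical. It is held back by the species $-$, as long as $u$ does not interfere.

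\begin{lem}\label{sw}
There are absolute constants $\delta_0\in(0,1)$ and $\Lambda>0$ with the following properties.

{\rm(a)} Suppose that $|u|_E\le\delta_0$ at all times, and that $\rho_0$ and $\rho_\pm$ start $\delta_0$-close to $G$ in $X$. Then $\rho_\pm$ are global and bounded in $X$.

{\rm(b)} Suppose that $|u(\tau)-\Lambda\beta(\tau)\psi|_E\le1$ for large $\tau$, where $\beta\ge0$ and $\beta=1$ on arbitrarily long intervals. If $\rho_+(0)$ has finite second moment, then the solution blows up.
\end{lem}
\begin{proof}
(a) Put $w_\pm=\rho_\pm-G$. Let $W$ and $W'$ be the suprema of $|w_+|_X+|w_-|_X$ and of $|w_++w_-|_X$ on $[0,\tau]$. Then $|c_-|_E\le C(W'+\delta_0)$. The linear terms cancel in the equation for the sum:
\[
(\partial_\tau-\mc L)(w_++w_-)=\na\cdot\big((w_+-w_-)\na c_--\rho_+\na u\big).
\]
By \eqref{semi},
\[
W'\le C\delta_0+CW(W'+\delta_0),\qquad W\le C(1+W)(W'+\delta_0).
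\]
For small $\delta_0$, a continuity argument gives $W\le C\delta_0$ at all times.

(b) Suppose that the solution is global. The species $-$ is attracted only by the species $0$. By Lemma \ref{L4}, for large $\tau$ we can write
\[
c_+=30K*\rho_++\Lambda\beta\psi+c',\qquad|c'|_E\le C_1,
\]
with an absolute constant $C_1$. The second moment $V=\int|x|^2\rho_+$ satisfies
\[
\dot V=4-\frac{15}\pi+2\int\rho_+\big(-|x|^2+x\cdot\na c'+\Lambda\beta\,x\cdot\na\psi\big),\qquad4-\frac{15}\pi<-\frac34 .
\]
Since $x\cdot\na\psi\le0$, we have $\dot V\le-V+C_1^2$. So $V$ is bounded.

Now let $\beta=1$. The expression in parentheses is nonpositive for $|x|\ge C_1$. For $|x|\le C_1$ it is at most $C_1|x|-\Lambda c_{C_1}|x|^2\le C_1^2/(4\Lambda c_{C_1})$, by Lemma \ref{spec}(b). For large $\Lambda$ this gives $\dot V\le-1/2$ on arbitrarily long intervals. That is impossible for a bounded positive function.
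\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\beta\ge0$ be smooth, with $\beta=0$ on $\Omega_0$ and $\beta=1$ on $\Omega_1$. By Lemma \ref{static}, there is an admissible network whose output on the constant inputs $(m_jU)$ is $\delta_0/2$-close to $\Lambda\beta(m)\psi$, for all $m\in\Omega_0\cup\Omega_1$.

Let the species $0,1,\dots,d$ be free. Represent the network by further species as in Step \#2 of Section 4, with inputs $m_jK*\rho_j$. The resulting matrix does not depend on $m$, and it is essentially dissipative. Use the output as $u$ in \eqref{switch}.

The inputs converge exponentially to $m_jU$. By Lemma \ref{resp}(b), applied along the network, $u$ converges to the static output for all data. So Lemma \ref{sw}(b) gives (i).

If the free species start close to $G$, and the network species start close to their static profiles, then $u$ stays $\delta_0/2$-close to the static output at all times. So Lemma \ref{sw}(a) gives (ii).
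\end{proof}

\section{Undecidability}
\subsection{The program}
Every recursively enumerable set $\mc A$ is the set of inputs on which some counter machine halts \cite{M}. Such a machine has finitely many counters with values in $\mathbb N$. It can increment a counter, decrement a positive counter, and test a counter for zero.

We use registers $\xi_0,\dots,\xi_n$, all initially equal to $1$. The register $\xi_0$ is never changed. There are three kinds of instructions:
\begin{itemize}
\item assignments $\xi_i\leftarrow\varkappa\xi_j$, where $i\notin\{0,j\}$ and $\varkappa\in\{\frac12,1,2,m\}$;
\item a branch according to whether $\xi_1>\frac34$;
\item a halting instruction, which does nothing and repeats forever.
\end{itemize}
A counter with value $a$ is stored as $2^{-a}$, and $\xi_1$ is scratch space. An increment is $\xi_1\leftarrow\xi_j/2$ followed by $\xi_j\leftarrow\xi_1$. A decrement is the same with the factor $2$. A zero test is $\xi_1\leftarrow\xi_j$ followed by a branch.

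The input is $m=2^{-k}$. It is read in rounds $j=1,2,\dots$, because early readings will not be accurate. In round $j$, the program loads $m\xi_0$ into a special counter. It then moves the content of this counter, one unit at a time, to the input counter of the machine, but stops after at most $j$ decrements. If the special counter has reached zero, the machine is started. Otherwise the input counter is emptied and round $j+1$ begins.

This program reaches the halting instruction if and only if $k\in\mc A$. All register values belong to $\{1,\frac12,\frac14,\dots\}$. Number the steps $b=0,1,\dots$. We shall use the following property.

\medskip\noindent
{\rm(P)} \emph{A value held after step $b$ in a register other than $\xi_0$ is multiplied, by the later assignments through which it passes, by a total factor of at most $2^{b+1}$.}

\medskip\noindent
Indeed, a value that descends from an initial $1$ is at least $2^{-b-1}$ after step $b$, and it never exceeds $1$. A value that descends from the load in round $j$ is doubled at most $j\le b+1$ times.

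\subsection{The vector field}
Represent each instruction by a \emph{block} of three consecutive \emph{states}, $q'\to q\to q''$. The last state points to the first state of the next instruction. For a branch, the middle state $q$ has two successors $q^\pm$, which lead to the two continuations; $q^+$ corresponds to $\xi_1>\frac34$. We call the middle state an \emph{assignment state} or a \emph{test state}, according to the instruction. Let $\mathsf h$ be the middle state of the halting block.

The variables are $z=((s_q)_q,y_0,\dots,y_n,p)$, each in $\rr^2$. For the assignment state $q$ of $\xi_i\leftarrow\varkappa\xi_j$, let $\Pi_q$ be the projection that replaces $y_i$ by $\varkappa y_j$.

Let $\sigma:\rr\to[0,1]$ be smooth, with $\sigma=0$ on $(-\infty,0]$ and $\sigma=1$ on $[1,\infty)$. Put $\sigma_j(s)=\sigma(|s|-j)$. For an edge $q'\to q$, let $e_{q'q}=\sigma_1(s_{q'})$ if $q'$ is not a test state. For a test state $q$, let $e_{qq^\pm}=\sigma_1(s_q)\,\sigma(\pm p\cdot s_q-1)$. Define
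\[
\theta_q=\big(1-\sigma_3(s_q)\big)\prod_{q\to q''}\big(1-\sigma_2(s_{q''})\big)\Big(1-\big(1-\sigma_1(s_q)\big)\prod_{q'\to q}(1-e_{q'q})\Big).
\]
Thus a state is promoted by its predecessor or by itself, is suppressed by its successors, and saturates between $3$ and $4$. The field $F$ is
\begin{equation}\label{machine}
\begin{aligned}
\dot s_q&=(-20+21\theta_q)s_q,\\
\dot y&=-y+\sum_{q\text{ assignment}}\sigma_1(s_q)(\Pi_q-I)y,\\
\dot p&=\Big(-20+22\big(1-\sigma_3(p)\big)\sum_{q\text{ test}}\sigma_1(s_q)\Big)p+y_1-\tfrac34y_0 .
\end{aligned}
\end{equation}

Outside a large ball, which contains all orbits considered below, subtract from $F$ a large radial multiple of $z$. After a dilation, $F$ has the form \eqref{form}, with matrices affine in $m\in[0,1]$. The sets $\{s_q\}$, $\{y\}$ and $\{y,p\}$ are closed. The term containing $\Pi_q$ has the gate $s_q$.

Apply the construction of Section 4, with Proposition \ref{exact}. At the same time, use Proposition \ref{net} to add a network whose output $u$ is $\delta_0/2$-close to $\Lambda\sigma_1(s_{\mathsf h})\psi$, evaluated at the point that corresponds to $Jv$. Its species do not act on the others, and we include them in $\brho[\cdot]$ and $\mc E$.

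From now on we use the coordinates of \eqref{machine}, and $t=\omega\tau$ denotes the slow time. We work in the subspace where all variables lie in $\rr\times\{0\}\simeq\rr$. It is invariant, by reflection symmetry.

By Proposition \ref{exact}(a) and $C^1$ closeness,
\begin{equation}\label{E1}
|\tilde F_{s_q}-F_{s_q}|\le\ve|s_q|,\qquad|\tilde F_p-F_p|\le\ve(|p|+|y|).
\end{equation}
Next, fix an assignment state $q$. Let $\varsigma$ be the sum of $|s_{q'}|$ over the \emph{other} assignment states. Where $y=0$ and $\varsigma=0$, Proposition \ref{exact}(b) shows that $\partial\tilde F_y/\partial y$ commutes with every matrix that commutes with $\Pi_q$. So it is a linear combination of $I$ and $\Pi_q$. It is a multiple of $I$ if in addition $s_q=0$. Since $\tilde F$ is $C^{1,1}$ and $\tilde F_y$ vanishes at $y=0$, we obtain
\begin{equation}\label{E2}
\tilde F_y=\lambda y+c\,(\Pi_q-I)y+O\big(|y|(|y|+\varsigma)\big).
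\end{equation}
If $\ve$ is small, the scalar functions $\lambda$ and $c$ satisfy
\[
|\lambda+1|\le\tfrac14,\qquad|c-\sigma_1(s_q)|\le\tfrac12,\qquad|c|\le C|s_q| .
\]
Similarly, \eqref{E2} holds with $c=0$ if $\varsigma$ is the sum over all assignment states.

We fix $\ve\le1/2$ so small that these bounds hold and that $\ve|y|\le y_0/16$ whenever all $|y_j|\le2y_0$. The constants $C$ below depend on the construction, but not on $m$.

\subsection{The simulation}
Let $q_0,q_1,\dots$ be the states visited by the program on the input $m=2^{-k}$. Step $b$ consists of $q_{3b},q_{3b+1},q_{3b+2}$. For $D_0>0$, let $\mc O$ be the open set defined by
\begin{gather*}
2<s_{q_0}<4,\qquad0<s_q<e^{-D_0}\quad(q\ne q_0),\qquad|p|<1,\\
e^{-2D_0}<y_0<e^{-D_0},\qquad|y_j/y_0-1|<\tfrac1{32}.
\end{gather*}

\begin{pro}\label{sim}
There is $D_0$, independent of $k$, such that every orbit of $\dot z=\tilde F(z)$ starting in $\mc O$ has the following property. If $k\in\mc A$, then $s_{\mathsf h}\ge2$ on arbitrarily long time intervals. If $k\notin\mc A$, then $s_{\mathsf h}<1$ at all times.
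\end{pro}
\begin{proof}
By \eqref{E1}, each $s_q$ stays in $(0,4]$. Its logarithmic derivative is always at most $3/2$. It is at least $1/2$ where $\theta_q=1$, and at most $-19$ where $\theta_q=0$. Also $|p|\le4$ as long as $|y|\le1$. The three steps below form one induction over the steps of the program. We take $D_0$ large throughout.

\step1 \emph{The control.} We construct times $0=t_0<t_1<\dots$ and numbers $D_j$ such that
\begin{equation}\label{ind}
s_{q_j}(t_j)\ge2,\qquad s_q(t_j)\le e^{-D_j}\quad\text{for }q\ne q_j,q_{j-1}.
\end{equation}
Assume \eqref{ind}. Call the states other than $q_j,q_{j-1}$ \emph{dormant}. Let $t_{j+1}$ be the first later time at which a dormant state reaches $2$, and put $T_j=t_{j+1}-t_j$. No dormant state reaches $1$ before the time $t_j+\frac23D_j$. In particular $T_j\ge\frac23D_j$.

The successors of $q_j$ are dormant. So $\theta_{q_j}=1-\sigma_3(s_{q_j})$ on $[t_j,t_{j+1}]$, and $s_{q_j}\ge3$ from the time $t_j+1$ on. Then $\theta_{q_{j-1}}=0$, and $s_{q_{j-1}}\le1$ from the time $t_j+2$ on. From that time until a dormant state reaches $1$, we have $\theta_q=0$ for every dormant $q$ that is not a successor of $q_j$.

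If $q_j$ is not a test state, its successor $q_{j+1}$ has $\theta_{q_{j+1}}=1$ from the time $t_j+2$ on. If $q_j$ is a test state, Step \#3 will show that $p$ has the sign of the correct branch from the time $t_j$ on, and that $|p|$ grows at rate at least $1$ until it reaches $3$. Then $e_{q_jq}=0$ for the wrong successor $q$. For the correct successor, $e_{q_jq_{j+1}}$ vanishes while $|p|\le1/4$. It equals $1$ once $|p|\ge1$, which is at most two time units later.

In both cases, $s_{q_{j+1}}$ eventually grows at rate at least $1/2$, starting from a value below $Ce^{-D_j}$. It is the first dormant state to reach $1$, and it passes from $1$ to $2$ in less than two time units. Hence $T_j<\infty$, and on $[t_j,t_{j+1}]$ we have
\begin{equation}\label{off}
s_{q_{j-1}}\le Ce^{-19(t-t_j)},\qquad s_q\le Ce^{-D_j-19(t-t_j)}\quad\text{for }q\ne q_{j-1},q_j,q_{j+1}.
\end{equation}
This gives \eqref{ind} at the time $t_{j+1}$, with $D_{j+1}=18T_j$. Consequently
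\begin{equation}\label{grow}
D_{j+1}\ge12D_j,\qquad T_{j+1}\ge12T_j,\qquad t_{j+1}\le2T_j .
\end{equation}
During a test, the bound \eqref{off} for the \emph{assignment} states does not use the behavior of $p$, since their predecessors stay below $1$. So Step \#2 is available in Step \#3.

\step2 \emph{The registers.} Put $\xi=y/y_0$. Consider step $b$, on the interval $I_b=[t_{3b},t_{3b+3}]$, and let $q=q_{3b+1}$. Assume that all $|\xi_j|\le2$ at the time $t_{3b}$. The states $q_{3b-1},\dots,q_{3b+3}$ include no assignment state, except possibly $q$. So \eqref{off} gives $\varsigma\le Ce^{-D_{3b}}$ on $I_b$, and $\int_{I_b}\varsigma\le Ce^{-D_{3b}}$.

As long as $|\xi|$ is bounded by a fixed constant $C_*$, equation \eqref{E2} gives
\begin{equation}\label{ratio}
-2\le\frac{\dot y_0}{y_0}\le-\frac12,\qquad\dot\xi=c\,(\Pi_q-I)\xi+O(y_0+\varsigma).
\end{equation}
We take $c=0$ if $q$ is not an assignment state. The unknown rate $\lambda$ has dropped out of the second equation. The first inequality and \eqref{grow} give
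\[
\int_{I_b}(y_0+\varsigma)\,dt\le Ce^{-2^bD_0}.
\]
So every register that is not being assigned changes by at most $Ce^{-2^bD_0}$.

If $q$ performs $\xi_i\leftarrow\varkappa\xi_j$, the defect $\Delta=\xi_i-\varkappa\xi_j$ solves
\[
\dot\Delta=-c\Delta+O(y_0+\varsigma).
\]
We have $c\ge1/2$ where $s_q\ge2$, and this includes an interval of length $T_{3b+1}$. Elsewhere $c\ge-Cs_q$. By Step \#1, the integral of $s_q$ over the part of $I_b$ where $s_q\le2$ is at most $C$. Thus $|\Delta|$ stays bounded by a constant independent of $C_*$, once $D_0$ is large. This justifies the bound $|\xi|\le C_*$ for a suitable $C_*$. At the end of $I_b$,
\[
|\Delta|\le Ce^{-T_{3b+1}/2}+Ce^{-2^bD_0}\le Ce^{-2^bD_0}.
\]

So step $b$ is carried out with an error of at most $Ce^{-2^bD_0}$. The register $\xi_0=1$ carries no error. An initial error is multiplied by a total factor of at most $1$. By (P), the registers therefore differ from their exact values by at most
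\[
\frac1{32}+C\sum_{b\ge0}2^{b+1}e^{-2^bD_0}\le\frac1{16}.
\]
This holds at the end of each step, and throughout each step that is not an assignment. In particular all $|\xi_j|\le2$ at the start of the next step.

\step3 \emph{The tests.} Let step $b$ be a branch, and put $j=3b$. The exact value of $\xi_1$ is $1$ or at most $1/2$. So $y_1-\frac34y_0$ has the correct sign throughout the step, and its size is at least $y_0/8$. By \eqref{E1} and the choice of $\ve$,
\[
\dot p=\Big(-20+22\big(1-\sigma_3(p)\big)\sum_{q\text{ test}}\sigma_1(s_q)+\ve'\Big)p+\mathsf f ,\qquad|\ve'|\le\ve,
\]
where $\mathsf f$ has the correct sign and $|\mathsf f|\ge y_0/16$. Hence, once $p$ has the correct sign, it keeps it.

On $[t_j,t_{j+1}-2]$, all test states are below $1$. Also $y_0\ge e^{-2D_0-2t}$, by \eqref{ratio}. Suppose that $p$ does not acquire the correct sign on this interval. Then $\frac d{dt}|p|\le-19|p|-y_0/16$ there, and so
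\[
4\ge|p(t_j)|\ge\frac1{16}\int_{t_j}^{t_{j+1}-2}e^{19(t-t_j)-2D_0-2t}\,dt\ge\frac1Ce^{12T_j}.
\]
In the last inequality we used $t_{j+1}\le2T_j$ and $D_0\le\frac32T_j$. This is impossible for large $D_0$.

So $p$ has the correct sign at the time $t_{j+1}$. From then on the test state is at least $2$, and $\frac d{dt}|p|\ge|p|$ while $|p|\le3$. This is what Step \#1 required, and the induction is complete.

If $k\in\mc A$, then $\mathsf h=q_j$ for infinitely many $j$, and $T_j\to\infty$. If $k\notin\mc A$, the state $\mathsf h$ is never visited, and \eqref{off} gives $s_{\mathsf h}<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Add the switch \eqref{switch}, driven by the output $u$. We have obtained a system with unit masses and a matrix $\mathbf A_0+m\mathbf A_1$, where $\mathbf A_0$ and $\mathbf A_1$ are rational.

By \eqref{arch}, the parameter $m$ only multiplies the signal $-K*(\rho_{\mathsf b}-\rho_0)$, where $\mathsf b$ is the species $\mathsf b_i$ of the coordinate $y_0$. So $\mathbf A_1$ has only two nonzero columns, $\mathsf b$ and $0$, and its rows $\mathsf b$ and $0$ vanish. Add two species $\mathsf b'$ and $0'$, each of mass $m$. Give them the same rows and the same initial profiles as $\mathsf b$ and $0$. As their columns, take the two nonzero columns of $\mathbf A_1$. Together with $\mathbf A_0$, this defines a rational matrix $\mathbf B$ that does not depend on $m$. By uniqueness, the new species have the same profiles as $\mathsf b$ and $0$ at all times. So the enlarged system reproduces the one with matrix $\mathbf A_0+m\mathbf A_1$.

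Write $\mc E_m$ for the embedding, and fix $z_*\in\mc O$. For small $\delta$, choose rational Gaussian mixtures that are even in $x_2$ and are $\delta/2$-close to $\mc E_0(z_*)$ in $X$. Let the species $\pm$ start from $G$. By Proposition \ref{exact}(c), these data are $\delta$-close to $\mc E_m(z_*)$ for all $m=2^{-k}$ with $k\ge k_0$.

By Theorem \ref{T3}(iii), with constants uniform in $m$, the profile stays $C\delta$-close to $\mc E_m(z(t))$ at all times. Here $z$ is an orbit of $\tilde F$ in the invariant subspace, and it starts in $\mc O$ if $\delta$ is small. Hence, for small $\delta$,
\[
\big|u-\Lambda\sigma_1(s_{\mathsf h})\psi\big|_E\le\delta_0\qquad\text{at all times}.
\]
If $k\in\mc A$, Proposition \ref{sim} and Lemma \ref{sw}(b) show that the solution blows up. If $k\notin\mc A$, then $\sigma_1(s_{\mathsf h})\equiv0$. Lemmas \ref{sw}(a) and \ref{L4} then show that the profile is global and bounded in $L^4$, which gives \eqref{decay}.
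\end{proof}

\begin{rmk}
Every network above relies on cancellations between attraction and repulsion. We do not know whether blow-up is undecidable for nonnegative non-symmetric matrices, nor how few species suffice in Theorem \ref{T1}. We conjecture that Theorem \ref{T3} remains true for purely repulsive matrices.
\end{rmk}

\end{document}
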